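# The exact logarithmic law for a reaction-diffusion front describing plasma damage in homogeneous and disordered porous materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the interface motion in the three-component reaction-diffusion system of Safaverdi, Barkema, Kunnen, Urbanowicz and Maes, for which a law $x(t)\simeq A\ln(1+at+b\sqrt t)$ was proposed from a linearized model and numerical integration. For the full nonlinear system we prove bounds that hold at all times, and a long-time formula with error $O(t^{-2})$ whose constants are all explicit. The amplitude is $A=\sqrt{D/2\alpha}$, with $D$ the diffusion constant and $\alpha$ the adsorption rate. The first correction to $at$ inside the logarithm is a negative multiple of $\ln t$, and there is no term $\sqrt t$. In any dimension and any heterogeneous material, the arrival time of the damage is the reciprocal of a stationary linear density, up to factors independent of geometry and diffusivity. Without adsorption and at constant influx we prove the motion $\sqrt{2Dt\ln t}$ together with its next two corrections.

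## I. Introduction

When a diffusing species enters a solid and consumes an immobile component, an interface forms between reacted and pristine material. If the invading particles are lost only at that interface, a fixed surface concentration drives it forward as $\sqrt t$, as in the classical Stefan problem. If they are also lost on the way, only an exponentially small fraction arrives, and the motion is much slower.

Plasma damage in porous low-$k$ dielectrics is of the second kind. Oxygen radicals remove carbon groups, but they also adsorb and recombine on the pore walls. Safaverdi *et al.* [1], following Kunnen *et al.* [2], described this by three coupled equations. They replaced the total loss rate by an effective constant $\beta$ and applied Stefan's condition to the stationary profile, which gives

$$x(t)=\sqrt{D/\beta}\;\operatorname{arccosh}(1+\beta t). \tag{1}$$

Numerical integration supported the general form $A\ln(1+at+b\sqrt t)$. Without adsorption and at constant influx, their data were consistent with $x(t)\sim\sqrt{t\ln t}$. They also named the random pore structure as a limitation of their treatment.

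The literature on fronts with one static reactant is large, and we mention only the closest work. A logarithmic penetration depth has since been used to measure recombination probabilities in plasma-assisted atomic layer deposition [3]. The mathematical results that we know concern systems without bulk loss. They include the fast-reaction limit [4], the structure of the reaction zone [5], the $\sqrt t$ law in free boundary problems [6,7], and the Stefan problem in random media [8]. The scale $\sqrt{t\ln t}$ for injection into a static substrate goes back to Larralde *et al.* [9]; see also [10] for the related lattice growth model. Shipilevsky [11] obtained its $\ln\ln t$ correction when both reactants diffuse equally fast, in which case their difference solves the heat equation. We know of no proof of the logarithmic law for the system of [1], and of no determination of its corrections.

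Here we treat that system without approximation. The starting point is the time integral of the radical density, a device due to Duvaut [12] for the Stefan problem and used for one static reactant in [4,5]. It reduces the three equations to one equation with a comparison principle. The new ingredients are comparison functions accurate enough to locate the front to order $t^{-2}$, and others that work in an arbitrary medium.

The next section gives the model, the four main results, and the short proof of the first. Section III contains the other proofs and examines the influence of diffusion and of the reactivities. Section IV returns to plasma damage.

## II. Model and main findings

Let $\rho$, $c$ and $m$ be the densities of free oxygen, carbon and bound oxygen on $x\ge0$. The equations of [1] are

$$\rho_t=D\rho_{xx}-\kappa\rho m-Rc\rho-\alpha\rho,\qquad c_t=-Rc\rho,\qquad m_t=-\kappa\rho m+\alpha\rho, \tag{2}$$

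with $c=1$ and $\rho=m=0$ at $t=0$. The boundary condition is of Dirichlet type, $\rho(0,t)=V$, or of Neumann type, $\rho_x(0,t)=-J$. All parameters are positive unless stated otherwise.

Introduce the *dose* $u(x,t)=\int_0^t\rho(x,s)\,ds$. The last two equations give

$$c=e^{-Ru},\qquad m=\frac\alpha\kappa\,(1-e^{-\kappa u}).$$

The first then reads $\rho_t=D\rho_{xx}-f(u)\rho$, where

$$f(u)=2\alpha-\alpha e^{-\kappa u}+Re^{-Ru}>\alpha .$$

From now on $\beta=2\alpha$. Integrating in time, we obtain

$$N[u]:=u_t-Du_{xx}+F(u)=0,\qquad F(u)=\beta u+(1-e^{-Ru})-\frac\alpha\kappa(1-e^{-\kappa u}), \tag{3}$$

with $u(x,0)=0$ and with $u(0,t)=Vt$ or $u_x(0,t)=-Jt$. Here $F'=f$.

We continue $F$ to $u<0$ as $f(0)u$, so that $F$ and $f$ are globally Lipschitz. Standard parabolic theory [13] gives a unique solution that is bounded on bounded time intervals, and $\rho=u_t$ recovers (2). By the maximum principle $\rho>0$ for $x,t>0$, and $\rho\le V$ in the Dirichlet case.

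Fix a threshold $\theta\in(0,1)$; the numerical choice in [1] is $1/2$. The interface is defined by $c(x(t),t)=\theta$, that is, by

$$u(x(t),t)=u_*:=R^{-1}\ln(1/\theta).$$

We show below that $u$ is strictly decreasing in $x$, so this point is unique. Write $G(u)=\int_0^uF$. Our first result covers the whole crossover from diffusive to logarithmic motion.

**Theorem 1 (all times).** *For the Dirichlet condition, $\alpha\ge0$ and every $t\ge u_*/V$,*

$$\int_{u_*}^{Vt}\sqrt{\frac{D}{2G(u)+2Vu}}\;du\;\le\;x(t)\;\le\;\int_{u_*}^{Vt}\sqrt{\frac{D}{2G(u)}}\;du. \tag{4}$$

For the long-time law, put

$$k=\sqrt{\beta/D},\qquad \gamma=1-\alpha/\kappa,\qquad p(u)=\sqrt{2G(u)/\beta},\qquad I(u)=\int_0^up(v)\,dv.$$

Since $p(v)=v+\gamma/\beta+O(1/v)$ at infinity, we can define

$$Y(u)=\ln u-\int_u^\infty\Big(\frac1{p(v)}-\frac1v\Big)dv .$$

This is an increasing bijection from $(0,\infty)$ to $\mathbb R$, with $Y'=1/p$. Let $W$ be its inverse and $y_*=Y(u_*)$. In the Neumann case we set $V:=J/k$. The constants of the law are

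$$a=Ve^{-y_*},\qquad t_0=\begin{cases}\gamma/(\beta V)&\text{(Dirichlet)},\\ -1/(2\beta)&\text{(Neumann)},\end{cases}\qquad t_1=\frac1\beta\int_{u_*}^\infty\Big(\frac12-\frac{I(v)}{p(v)^2}\Big)\frac{dv}{p(v)} .$$

**Theorem 2 (long times).** *For both boundary conditions, as $t\to\infty$,*

$$e^{kx(t)}=a\Big(t-\frac{x(t)}{2Dk}+t_0+t_1\Big)+O(1/t). \tag{5}$$

*Moreover $c(x(t)+\xi,t)=\exp[-RW(y_*-k\xi)]+O(1/t)$, uniformly for bounded $\xi$.*

Equation (5) fixes $x(t)$ up to $O(t^{-2})$. Expanding it gives

$$x(t)=\sqrt{\frac D{2\alpha}}\left[\ln(at)-\frac{\ln(at)}{4\alpha t}+\frac{t_0+t_1}{t}\right]+O\Big(\frac{\ln^2t}{t^2}\Big).$$

In particular $e^{kx(t)}-at=-(a/2\beta)\ln t+O(1)$. A term $b\sqrt t$ inside the logarithm may serve to interpolate, but it is absent from the true asymptotics.

Next we drop homogeneity and the restriction to one dimension. The setting is as follows.

- The material is a connected open set $\Omega\subset\mathbb R^d$ with locally Lipschitz boundary.
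- We impose $\rho=V$ on a nonempty relatively open part $\Gamma$ of the boundary, and no flux on the rest.
- Diffusion is given by $L=\nabla\cdot D(x)\nabla$, where $D(x)$ is a bounded, measurable, symmetric and uniformly positive definite matrix.
- The rates $\alpha,\kappa,R$ and the initial carbon density $c_0$ are measurable functions, each lying between two positive constants.

Solutions are understood in the weak sense. Let $T(x)$ be the first time at which $c(x,t)\le\theta c_0(x)$. Let $\varphi$ be the bounded solution of the *linear stationary* problem

$$L\varphi=\beta\varphi,\qquad \varphi=V\text{ on }\Gamma,\qquad\text{no flux elsewhere}.$$

Then $0<\varphi\le V$ in $\Omega$. Write $\beta_-=\inf\beta$.

**Theorem 3 (any medium).** *For every $x\in\Omega$,*

$$\frac{C_-}{\varphi(x)}\;\le\;T(x)\;\le\;\frac{C_+}{\varphi(x)}+\frac1{\beta_-}\ln\frac V{\varphi(x)}. \tag{6}$$

*The constants $C_\pm>0$ depend only on $\theta$ and on the bounds for $\alpha,\kappa,R,c_0$. They do not depend on $d$, $\Omega$, $\Gamma$, $D$ or $V$.*

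Since $\varphi\ln(V/\varphi)\le V/e$, the product $T\varphi$ stays between two positive constants throughout the material. Consequences for random layers and curved fronts are given in Section III A.

The last result concerns (2) without adsorption.

**Theorem 4 (no adsorption).** *For $\alpha=0$ and the Neumann condition, as $t\to\infty$,*

$$\frac{x(t)^2}{4Dt}=\frac12\ln t-\ln\ln t+\ln\Big(2J\sqrt{D/\pi}\Big)+o(1). \tag{7}$$

The right-hand side depends neither on $R$ nor on $\theta$.

We end this section with the proof of Theorem 1, which also explains the status of (1).

*Proof of Theorem 1.* At fixed $t>0$ we have $Du_{xx}=F(u)+\rho>0$. Thus $u$ is bounded and strictly convex, so $u_x<0$ and $u_x\to0$ at infinity. Also $u\to0$, since otherwise $u_{xx}$ would stay above a positive constant. Multiplying by $u_x$ and integrating gives, for either boundary condition,

$$\frac D2\,u_x^2=G(u)+\int_x^\infty\rho\,|u_x|\,dx'. \tag{8}$$

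In the Dirichlet case the last integral lies between $0$ and $Vu$. Inserting this in $x(t)=\int_{u_*}^{Vt}du/|u_x|$ gives (4). ∎

Because $G(u)/u$ increases and $F(u)\ge1-e^{-Ru}$, we have

$$\nu u\le G(u)\le u+\alpha u^2\quad(u\ge u_*),\qquad \nu=1-\frac{1-\theta}{\ln(1/\theta)}>0 .$$

The two bounds in (4) therefore differ by at most the factor $\sqrt{1+V/\nu}$ at all times. At fixed $V$, both are of order $\sqrt{Dt}$ when $u_*\ll Vt\ll1/\alpha$.

If $R,\kappa\to\infty$, then $u_*\to0$ and $G(u)\to u+\beta u^2/2$. By dominated convergence the two bounds tend to

$$\frac1k\operatorname{arccosh}\Big(1+\frac{\beta Vt}{1+V}\Big)\qquad\text{and}\qquad\frac1k\operatorname{arccosh}(1+\beta Vt).$$

So (1), with $\beta=2\alpha$ and $V=1$, is exactly the fast-reaction limit of our upper bound.

## III. Analytical results

We use the comparison principle throughout: a subsolution lies below a supersolution if both are bounded on bounded time intervals and their initial and boundary data are ordered. It holds in the weak setting of Theorem 3 as well. Indeed, the difference $v$ satisfies $v_t-Lv+\sigma v\le0$ with some $\sigma\ge0$. Testing with $v_+\chi^2$, where $\chi$ is a cutoff tending to $e^{-|x|}$, gives $\frac d{dt}\int v_+^2e^{-2|x|}\le C\int v_+^2e^{-2|x|}$. Hence $v_+=0$.

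We first prove Theorem 2, by constructing a solution of (3) up to an error $O(t^{-2})$.

*Step 1: the profile.* By definition $W'=p(W)$, so $\beta W''=F(W)$. As $y\to-\infty$, both $W$ and $W'$ are of exact order $e^{\omega y}$, with $\omega=\sqrt{f(0)/\beta}$. As $y\to+\infty$ we have $W\sim e^y$. Put

$$h(y)=W(y)-e^y+\gamma/\beta .$$

Then $h=o(e^y)$, and $h''-h=(F(W)-\beta W-\gamma)/\beta$ decays faster than any exponential as $y\to+\infty$. Variation of constants gives

$$h,\ h',\ h''=O(e^{-y})\qquad(y\to+\infty). \tag{9}$$

In particular $W-e^y$ and $W'-W''=h'-h''$ are bounded on $\mathbb R$.

*Step 2: its correction.* Define

$$q(y)=\frac1\beta\int_y^\infty\Big(\frac12-\frac{I(W(s))}{W'(s)^2}\Big)ds,\qquad Q=W'q .$$

Note that $I(W(y))=\int_{-\infty}^yW'^2$. The derivative of $I(W)-W'^2/2$ is $W'(W'-W'')$, which is bounded by (9). Hence the integral defining $q$ converges, $q$ and $q'$ are $O(ye^{-2y})$ at $+\infty$, and $q(y_*)=t_1$. At $-\infty$ we have $q'=O(1)$.

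Using $\beta W'''=f(W)W'$, we find

$$-\beta Q''+f(W)Q=-\frac{\beta\,(W'^2q')'}{W'}=W''-W'. \tag{10}$$

Thus $Q,Q',Q''$ are bounded, and $Q$ decays exponentially at $-\infty$.

*Step 3: the interior.* We work in the region $0\le x\le Dkt$, $t\ge t_2$, with $t_2$ large, and set

$$\tau=t+t_0-\frac x{2Dk},\qquad y=\ln(V\tau)-kx .$$

In this region $\tau$ is of order $t$. The function $e^y=V\tau e^{-kx}$ solves $z_t=Dz_{xx}-\beta z$ exactly. The delay $x/2Dk$ is familiar from the local accumulation time of linear diffusion with degradation [14].

We have $y_t=1/\tau$, $\;y_x=-k(1+1/(2\beta\tau))$ and $Dy_{xx}=-1/(4\beta\tau^2)$. Therefore, for any smooth $\Phi$,

$$(\partial_t-D\partial_x^2)\,\Phi(y)=-\beta\Phi''+(\Phi'-\Phi'')\Big(\frac1\tau+\frac1{4\beta\tau^2}\Big).$$

Let $w_0=W(y)+Q(y)/\tau$. Since $f$ is Lipschitz and $Q$ is bounded, $F(w_0)=F(W)+f(W)Q/\tau+O(t^{-2})$. Consequently

$$N[w_0]=\frac1\tau\big[W'-W''-\beta Q''+f(W)Q\big]+O(t^{-2})=O(t^{-2})$$

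by (10), uniformly in the region.

*Step 4: the exposed surface.* Write $w_0=V\tau e^{-kx}-\gamma/\beta+h(y)+Q(y)/\tau$. The constant $t_0$ was chosen so that the first two terms satisfy the boundary condition exactly. In the Dirichlet case $V(t+t_0)-\gamma/\beta=Vt$. In the Neumann case $Vk\,(t+t_0+1/(2\beta))=Jt$.

To cancel the remaining terms, let $w=w_0+\mu(t)e^{-kx}$, where

$$\mu=-\big[h+Q/\tau\big]_{x=0}\ \ \text{(Dirichlet)},\qquad \mu=k^{-1}\,\partial_x\big[h+Q/\tau\big]_{x=0}\ \ \text{(Neumann)}.$$

Then $w$ satisfies the same boundary condition as $u$. At $x=0$ the quantity $e^{-y}$ is of order $1/t$. So (9) and Step 2 give $\mu=O(t^{-1})$ and $\mu'=O(t^{-2})$.

By the mean value theorem,

$$N[w]-N[w_0]=\mu'e^{-kx}+\big(f(\tilde w)-\beta\big)\,\mu\,e^{-kx},\qquad \tilde w=W(y)+O(1/t).$$

Here $|f(\tilde w)-\beta|\le Ce^{-\min(R,\kappa)W}$, while $e^{-kx}=e^y/(V\tau)\le C(1+W)/t$. Hence $N[w]=O(t^{-2})$ as well.

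*Step 5: comparison.* Since $F(u)\ge\alpha u$, a suitable multiple of $t\,e^{-x\sqrt{\alpha/D}}$ is a supersolution. Thus $u$ is exponentially small in $t$ for $x\ge Dkt$, and the interface lies in our region. On the line $x=Dkt$ we have $y=\ln(V\tau)-\beta t$, so $w$ is exponentially small there too.

The difference $v=u-w$ has zero boundary data at $x=0$ and satisfies

$$v_t-Dv_{xx}+\sigma v=O(t^{-2}),\qquad \sigma\ge\alpha .$$

For $t\ge4/\alpha$ we have $(\partial_t+\sigma)\,t^{-2}\ge\frac\alpha2\,t^{-2}$. So $\pm K/t^2$ are barriers for large $K$, and the maximum principle yields

$$u=W(y)+\frac{Q(y)}\tau+\mu(t)e^{-kx}+O(t^{-2}) \tag{11}$$

uniformly in the region.

*Step 6: the interface.* At $x=x(t)$, equation (11) first gives $y=y_*+O(1/t)$. Then $e^{-kx}=O(1/t)$, so the term with $\mu$ is $O(t^{-2})$. A Taylor expansion now gives

$$y=y_*-t_1/\tau+O(t^{-2}).$$

Exponentiating, $e^{kx}=a(\tau+t_1)+O(1/t)$, which is (5). At $x(t)+\xi$ we have $y=y_*-k\xi+O(1/t)$, and the statement on the profile follows from (11) and $c=e^{-Ru}$. ∎

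As a check, take $\alpha=\kappa=R$. Then $F(u)=\beta u$ and (3) is linear. Our formulas give $W=e^y$, $t_1=0$ and $a=V/u_*$, in agreement with the exact solution $V\tau e^{-kx}$ of Step 3.

### A. Influence of diffusion and geometry

*Proof of Theorem 3.* The reduction to the dose is pointwise in $x$. It gives $u_t-Lu+F(x,u)=0$ with

$$F(x,u)=\beta u+c_0(1-e^{-Ru})-\frac\alpha\kappa(1-e^{-\kappa u}).$$

Let $M$ be the larger of $\sup c_0/\beta$ and $\sup1/(2\kappa)$. For $u\ge0$,

$$\beta\big(u-\min(u/2,M)\big)\le F(x,u)\le\beta(u+M). \tag{12}$$

Define the increasing concave $C^1$ function

$$g(Z)=2\sqrt{MZ}\quad(0\le Z\le M),\qquad g(Z)=Z+M\quad(Z\ge M).$$

It satisfies $Z\le g\le Z+M$ and $Zg'=g-\min(g/2,M)$. We claim that

$$t\varphi-\frac{\varphi}{\beta_-}\ln\frac V\varphi-M\;\le\;u\;\le\;g(t\varphi). \tag{13}$$

For the upper bound, take $Z=t\varphi+\varepsilon$ with $\varepsilon>0$. Then $(\partial_t-L)Z\ge-\beta Z$. By concavity and (12),

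$$(\partial_t-L)\,g(Z)\ge-\beta Zg'(Z)\ge-F(x,g(Z)).$$

Also $g(Z)\ge0$ initially and $g(Z)\ge Vt$ on $\Gamma$. So $u\le g(Z)$, and we let $\varepsilon\to0$.

For the lower bound, take

$$\psi(\varphi)=(\varphi+\varepsilon)\ln\frac{V+\varepsilon}{\varphi+\varepsilon}.$$

On $[0,V]$ this function is smooth, nonnegative and concave, and $\psi-\varphi\psi'\ge\varphi$. Hence

$$(\beta-L)\,\psi(\varphi)=\beta(\psi-\varphi\psi')-\psi''\,\nabla\varphi\cdot D\nabla\varphi\ \ge\ \beta_-\varphi .$$

Therefore $z=t\varphi-\psi(\varphi)/\beta_--M$ satisfies $(\partial_t-L+\beta)z\le-\beta M$. By (12), $(\partial_t-L+\beta)u\ge-\beta M$. Since $z\le u$ initially and on $\Gamma$, we get $z\le u$ everywhere, and we let $\varepsilon\to0$.

Both chain-rule computations hold weakly, including on the no-flux boundary. One multiplies the test function by $g'(Z)$ or by $\psi'(\varphi)$, respectively.

At time $T(x)$ the dose equals $\ln(1/\theta)/R(x)$. So (13) gives (6), with

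$$C_-=g^{-1}\Big(\frac{\ln(1/\theta)}{\sup R}\Big),\qquad C_+=M+\frac{\ln(1/\theta)}{\inf R}.\qquad ∎$$

**Random layers.** Let $\Omega=(0,\infty)$, and let the coefficients form a stationary ergodic process in $x$, within the bounds of Theorem 3. Brackets denote expectation. Let $x(t)=\sup\{x:T(x)\le t\}$ be the deepest damaged point.

*Corollary 1. Almost surely $x(t)/\ln t\to1/\lambda$, where $\lambda$ is a deterministic constant and*

$$\big\langle\sqrt{\beta/D}\,\big\rangle\le\lambda\le\sqrt{\langle\beta\rangle\langle1/D\rangle}. \tag{14}$$

*The upper inequality is strict unless $\beta D$ is constant.*

*Proof.* We use the Riccati variable $r=-D\varphi'/\varphi$, as is standard for one-dimensional disorder [15]. The bounded solution on a half-line is unique up to a factor. So $r(x)$ is determined by the medium to the right of $x$, and is stationary.

It is positive, because $D\varphi'$ increases and $\varphi$ is bounded, and it solves $r'=r^2/D-\beta$. It must stay between $\sqrt{\inf\beta\,\inf D}$ and $\sqrt{\sup\beta\,\sup D}$, since otherwise it would vanish or blow up at a finite $x$. By the ergodic theorem,

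$$-x^{-1}\ln\varphi(x)\to\lambda:=\langle r/D\rangle>0 .$$

Theorem 3 gives $\ln T=-\ln\varphi+O(1)$, which proves the limit.

Since $r$ and $\ln r$ are bounded, their derivatives have mean zero. Thus $\langle r^2/D\rangle=\langle\beta\rangle$ and $\lambda=\langle\beta/r\rangle$. The lower bound follows from $2\lambda=\langle r/D+\beta/r\rangle$. The upper bound is the Cauchy–Schwarz inequality for $\langle r/D\rangle$. Equality there forces $r$, and hence $\beta D=r^2$, to be constant. ∎

**Curved fronts.** Now let the material be homogeneous, with scalar $D$ and $c_0=1$. Let it fill the connected exterior of a smooth bounded cavity in $\mathbb R^d$, whose whole surface is exposed. Write $n=x/|x|$.

*Corollary 2. As $|x|\to\infty$, $T(x)\varphi(x)\to e^{y_*}$. The points with $T(x)=t$ satisfy, as $t\to\infty$,*

$$k|x|=\ln(at)-\frac{d-1}2\,\ln\frac{\ln t}k+\ln H(n)+o(1), \tag{15}$$

*where $H(n)=\lim_{s\to\infty}s^{(d-1)/2}e^{ks}\varphi(sn)/V$ is positive and continuous.*

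*Proof.* Extend $\varphi$ by $V$ inside the cavity. Then $(\beta-D\Delta)\varphi$ is a nonzero positive measure $\Sigma$ of compact support, and $\varphi$ is its convolution with the Green function. That Green function is asymptotic to a constant times $|x|^{-(d-1)/2}e^{-k|x|}$. Hence the limit $H$ exists uniformly in $n$, and is proportional to $\int e^{kn\cdot x'}d\Sigma(x')$.

Take $|x_i|\to\infty$ with $x_i/|x_i|\to n$. The same asymptotics give $\varphi(x_i+\xi)/\varphi(x_i)\to e^{-kn\cdot\xi}$ locally uniformly. Fix $Z>0$ and put

$$v_i(\xi,s)=u\big(x_i+\xi,\ Z/\varphi(x_i)+s\big)-W(\ln Z-kn\cdot\xi).$$

Both terms solve the dose equation, so $(\partial_s-D\Delta+\sigma)v_i=0$ with $\sigma\ge\alpha$.

Consider the cylinder $|\xi|\le\ell$, $-\ell\le s\le0$. By (13) and the boundedness of $W-e^y$, we have $|v_i|\le C$ there for all large $i$, with $C$ independent of $\ell$. The barrier

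$$C\Big[e^{-\alpha(s+\ell)}+\frac{|\xi|^2+2dD/\alpha}{\ell^2}\Big]$$

then gives $|v_i(0,0)|\le C\,[e^{-\alpha\ell}+2dD/(\alpha\ell^2)]$.

Letting $i\to\infty$ and then $\ell\to\infty$, we find $u(x_i,Z/\varphi(x_i))\to W(\ln Z)$. Since $u$ increases in time and $W$ is strictly increasing, $T\varphi\to e^{y_*}=V/a$. Inserting the asymptotics of $\varphi$ gives (15). ∎

The front thus lags behind a flat one by a multiple of $\ln\ln t$, and it keeps a permanent imprint $k^{-1}\ln H(n)$ of the cavity. Similar direction-dependent shifts are known for Fisher–KPP fronts [16].

### B. Influence of reactivities

For $\alpha>0$, Theorem 2 separates the roles of the rates. Adsorption and diffusion alone set the amplitude $1/k$. The rates $R$ and $\kappa$ affect the profile and the constants $a,t_0,t_1$. For $\alpha=0$ the term $\beta u$ disappears, $F(u)=1-e^{-Ru}$ is bounded, and different comparison functions are needed.

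*Proof of Theorem 4.* Rescaling $x$ by $\sqrt D$ replaces $J$ by $J\sqrt D$, so we take $D=1$. Let $\eta=x/(2\sqrt t)$ and

$$v=t^{3/2}\Psi(\eta),\qquad \Psi(\eta)=\frac8{3\sqrt\pi}\int_0^\infty s^3e^{-(\eta+s)^2}ds .$$

This is the solution of $v_t=v_{xx}$ with $v_x(0,t)=-t$ and zero initial data. Laplace's method gives

$$\Psi(\eta)\sim\frac{e^{-\eta^2}}{\sqrt\pi\,\eta^4}\quad(\eta\to\infty),\qquad -\frac{\Psi'}{2\Psi}=\eta+O\Big(\frac1{1+\eta}\Big)\quad(\eta\ge0).$$

In particular $t\,(v_x/v)^2=\eta^2+O(1)$ uniformly.

For constants $j,\zeta>0$ and large $t$, define

$$\Lambda=\frac{2\zeta t}{\ln t},\qquad Z=\frac{jv}\Lambda,\qquad w=\begin{cases}\Lambda\,(Z-1-\ln Z),&Z>1,\\ 0,&Z\le1.\end{cases}$$

The function $w$ is $C^1$, with locally bounded second derivatives. The function $Z$ decreases in $x$, and $Z(0,t)\to\infty$. By the asymptotics of $\Psi$, the point $x_{j,\zeta}(t)$ at which $Z=1$ satisfies

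$$\frac{x_{j,\zeta}(t)^2}{4t}=\frac12\ln t-\ln\ln t+\ln\frac{2j}{\zeta\sqrt\pi}+o(1). \tag{16}$$

Where $Z>1$ we have $\eta^2\le\ln t$, and therefore $\ln Z+\eta^2=\frac12\ln t+O(\ln\ln t)$. Using $(\partial_t-\partial_x^2)\ln v=(v_x/v)^2$, we obtain

$$w_t-w_{xx}=-\Lambda'\ln Z-\Lambda\Big(\frac{v_x}v\Big)^2=-\frac\Lambda t\big[\ln Z+\eta^2+O(1)\big]=-\zeta+o(1), \tag{17}$$

uniformly on that set. At the surface, $-w_x(0,t)=(1-1/Z(0,t))\,jt$.

Fix $\varepsilon\in(0,1)$. For the lower bound choose $j=J$ and $\zeta=1+\varepsilon$. Since $F\le1$, and $F\le0$ at negative arguments, (17) shows that $w-K$ is a subsolution from some time $t_2$ on, for every $K\ge0$. Its influx is at most $Jt$. Taking $K=\sup w(\cdot,t_2)$ gives $u\ge w-K$.

At the point $x_{J,1+2\varepsilon}(t)$ we have $Z=(1+2\varepsilon)/(1+\varepsilon)>1$, so $w\to\infty$ there. Hence, for large $t$,

$$x(t)\ge x_{J,1+2\varepsilon}(t).$$

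For the upper bound choose $j=(1+\varepsilon)J$ and $\zeta=1-\varepsilon$. From some time $t_2$ on, the influx of $w$ exceeds $Jt$ and the error term in (17) is at most $\varepsilon/2$ in absolute value. Choose $K\ge u_*$ with $K\ge\sup u(\cdot,t_2)$ and $F(K)\ge1-\varepsilon/2$. Then $w+K$ is a supersolution, so $u\le K$ at $x_{j,\zeta}(t)$. By (8), $|u_x|\ge\sqrt{2G(u)}$, and thus

$$x(t)\le x_{j,\zeta}(t)+\int_{u_*}^K\frac{du}{\sqrt{2G(u)}} .$$

A bounded shift changes the left side of (16) by $o(1)$. Letting $\varepsilon\to0$ in both bounds proves (7). ∎

To this accuracy, the interface sits where the density of freely diffusing radicals would equal the initial carbon density. That rule is exact when the two species diffuse equally fast [11]. Theorem 4 shows that it remains asymptotically correct when the carbon cannot move.

## IV. Application

Damage is measured as a depth of carbon removal against exposure time [1,2]. Within the model (2), each tenfold increase of a long exposure adds the depth $\sqrt{D/2\alpha}\,\ln10$. This slope measures $D/\alpha$ directly, whatever the radical supply and the other two rates. For the parameters $D=1$, $\alpha=0.1$ used in [1], the amplitude is $A=\sqrt5$. The supply enters through $a\propto V$, so halving it reduces the depth by only $k^{-1}\ln2$.

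For comparison with data it is convenient to invert (5):

$$T(x)=\frac{e^{kx}}a+\frac x{2Dk}-t_0-t_1+O(e^{-kx}).$$

The first term is the time needed to collect the required dose from an exponentially attenuated supply. The second is the transport delay.

This formula also quantifies the observation in [1] that the two boundary conditions become equivalent. If $J=kV$, the Neumann arrival time minus the Dirichlet arrival time tends to

$$\frac1{2\beta}+\frac{\gamma}{\beta V}.$$

For patterned or inhomogeneous films, Theorem 3 reduces the damage map, up to bounded factors in time, to one linear stationary problem. For a layered film it is tempting to use an effective medium with diffusivity $1/\langle1/D\rangle$ and loss rate $\langle\beta\rangle$. By Corollary 1, this strictly underestimates the long-time depth unless $\beta D$ is constant.

Some limitations remain. The equations are of mean-field type, so particle fluctuations are not described. The error terms in Theorem 2 are not claimed to be uniform as $\alpha$ or $\kappa$ tends to zero; in the Dirichlet case Theorem 1 still applies there. For disorder in $d\ge2$ we reduce the front to $\varphi$ but do not analyze $\varphi$ further. We report no simulations or fits to measurements.

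## V. Conclusions

The logarithmic saturation of plasma damage holds for the full three-component system, with amplitude $\sqrt{D/2\alpha}$. Two integrals bound the interface at all times, and an explicit formula locates it to order $t^{-2}$ at long times for both boundary conditions. In an arbitrary material, the arrival time is comparable to the reciprocal of a stationary linear density. This gives the depth law for random layers and the asymptotic shape of the front around a cavity. Without adsorption, a constant influx moves the interface as $\sqrt{2Dt\ln t}$, with the corrections (7).
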